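\documentclass[reprint,amsmath,amssymb,aps]{revtex4-2}
\newtheorem{theorem}{Theorem}
\DeclareMathOperator{\var}{var}
\DeclareMathOperator{\tr}{tr}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\Se}{\operatorname{Se}}
\newcommand{\Sh}{\operatorname{Sh}}
\newcommand{\av}[1]{\langle #1\rangle}

\begin{document}

\title{Anomalous transport at arbitrary length\\ in lossy, disordered hybrid chains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Microwave experiments on strongly disordered, lossy spoof-plasmon combs have found a frequency window with enhanced transmission, necklace states and a generalized conductance $g'\approx1.2$, just above the localization threshold $g'=1$. Here, we determine when such a regime survives in long samples, for passive, reciprocal, absorbing single-mode chains of $N$ independent, identically distributed cells. We prove that $g'$ stays away from zero if and only if the transfer matrices share an eigenvector whose eigenvalues all have the same modulus. The transmission then escapes exponential decay only if this modulus is one. A circuit model of the ordinary comb fails the test, and its $g'$ decays exponentially with $N$. A comb with antiresonant teeth passes it. Near such a frequency we derive the conductance and the transmission distribution at any disorder strength. Generically $g'$ grows as $N$ and exceeds one in a miniband of width proportional to $1/N$, across which the necklace order grows as $\sqrt N$. In a solvable hybrid chain we find a frequency range where the lossless samples are arbitrarily many localization lengths long and $g'\to0$. In the same range, any fixed resonator loss gives $g'\to\infty$, Gaussian statistics, and a typical transmission that is larger by a diverging factor. All results are analytical.
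\end{abstract}

\maketitle

Anderson localization leaves two marks on a wave crossing a disordered one-dimensional sample~\cite{anderson}. The transmission $T$ decays exponentially with length, and its sample-to-sample fluctuations outgrow its mean. Absorption imitates the first mark, so experiments rely on the second. With $s=T/\av T$, the generalized conductance
\begin{equation}
g'=\frac{2}{3\var s}
\end{equation}
is below one for localized waves and above one for metallic ones~\cite{chabanov}. A long localized sample occasionally transmits well through a necklace state, which is a chain of coupled resonances~\cite{pendry}. The order of a necklace is read from the transmitted phase, which advances by $\pi$ per resonance~\cite{bertolotti}.

Non-Hermiticity changes this picture in several known ways. Absorption reduces the variance of $\ln T$, although in the weak-disorder theory that variance still grows in proportion to the length~\cite{fpy,dyl}. Complex potentials can produce extended modes~\cite{mo,wang}, or localization lengths that increase with disorder~\cite{kokkinakis}, generally at complex energies. Specially designed random profiles do not reflect at all~\cite{king}. In mosaic lattices, loss on alternate sites can spare an extended state and enhance wave spreading~\cite{longhi}. Random stacks can also transmit as the inverse square of their length at a frequency where a material parameter vanishes~\cite{gredeskul}.

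Hybrid systems, in which a guided wave is coupled to local resonators, have shown a further effect. Following a numerical prediction~\cite{bala}, Sahoo, Vijay and Mujumdar~\cite{sahoo} displaced the teeth of a copper comb at random and observed a transmitting miniband at strong disorder. Over 21 configurations they found frequent necklace states of low order and $\av{g'}\approx1.2$, and they identified an anomalous transport regime (ATR). Those measurements do not tell whether an ATR can persist as the sample grows, which structures support it, or how large $g'$ can be.

We answer these three questions at real frequencies, with no weak-disorder or random-phase approximation. Theorem~\ref{t1} gives a necessary and sufficient condition for an ATR at all lengths. Theorem~\ref{t2} gives its miniband, necklace order and conductance. Theorem~\ref{t3} shows in a solvable chain that loss creates the metallic statistics while raising the typical transmission. The closest precedents for the mechanism are Refs.~\cite{longhi,gredeskul}, and we do not claim the dark state or the inverse-square law as new. Our contributions are the classification and the fluctuation theory. Complete proofs are in Supplementary Information S1--S3.

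Our samples consist of $N$ two-port cells between lossless lines of unit impedance, with time dependence $e^{-i\omega t}$. Cell $n$ maps its output voltage and current to its input voltage and current by a matrix $M_n$. Reciprocity means $\det M_n=1$. Passivity implies that $M_n$, acting on impedances as a M\"obius map, sends the closed right half-plane $\overline H$ (including $\infty$) into itself. The transmission is
\begin{equation}
T=|t|^2,\qquad t=\frac2D,\qquad D=\mathbf e^{\mathsf T}M_1\cdots M_N\,\mathbf e,
\end{equation}
where $\mathbf e=(1,1)^{\mathsf T}$. The cells are independent and identically distributed. Their distribution has a compact support $\mathcal C$, which contains at least one lossy matrix. Series and shunt elements are denoted by
\begin{equation}
\Se(Z)=\begin{pmatrix}1&Z\\0&1\end{pmatrix},\qquad
\Sh(Y)=\begin{pmatrix}1&0\\Y&1\end{pmatrix}.
\end{equation}
The positive constants $c$ and $K$ may change from line to line but do not depend on $N$ or on the configuration. We write $a\asymp b$ for $cb\le a\le Kb$.

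\begin{theorem}\label{t1}
At a fixed frequency exactly one of the following holds.

(a) The matrices in $\mathcal C$ share an eigenvector whose eigenvalues all have modulus one. Then, up to signs and a shift of reference planes, $M_n=\Se(Z_n)$, and $\bar Z=\av{Z_n}$ has positive real part. Every configuration has $T\ge c/N^2$. Moreover, $N^2T\to4/|\bar Z|^2$ almost surely, and $g'\ge cN$.

(b) They share an eigenvector whose eigenvalues all have modulus $\lambda$, or all have modulus $1/\lambda$, with $\lambda>1$. Then $T\asymp\lambda^{-2N}$ in every configuration, and $g'\ge c$.

(c) Neither (a) nor (b) applies. Then $g'\to0$. If there is no common eigenvector at all, $g'\le Ke^{-cN}$.
\end{theorem}

Only case (a) removes both marks of localization. We call its frequency \emph{Ohmic}, since the cell impedances simply add. The common eigenvector is a dark state that drives no current through the absorbers. Case (b) includes reflectionless absorbing cells. The decay of $g'$ for irreducible products is expected from the positive variance in the central limit theorem for random matrices~\cite{bq}. Our proof is independent of that theorem and also settles the reducible cases, where the ATR occurs. An Ohmic frequency requires $\tr M_n=\pm2$. Such frequencies are therefore isolated whenever the trace of a cell is a nonconstant analytic function of $\omega$.

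Consider now a circuit model of the comb. A groove has series impedance $z(\omega)$ per unit width, with $\re z>0$, and a tooth has shunt admittance $Y(\omega)$. Displacing tooth $n$ by $u_n$, uniform in $[-\delta/2,\delta/2]$ with $0<\delta\le1$, gives
\begin{equation}\label{comb}
M_n=\Se\!\big(z(\tfrac12+u_n)\big)\,\Sh(Y)\,\Se\!\big(z(\tfrac12-u_n)\big).
\end{equation}
The fixed points of this map are those of the undisplaced cell, translated by $zu_n$. For $Y\ne0$ they are finite, so no fixed point is shared and $g'$ decays exponentially. In this model, $g'>1$ with ordinary capacitive teeth is thus a finite-size effect. This does not contradict the measurements of Ref.~\cite{sahoo}, which concern finite samples. For $Y=0$, however, the comb is Ohmic. A lossless inductive shunt on each tooth produces such an antiresonance at any chosen frequency.

A miniband forms around an Ohmic frequency $\omega_0$. Let $\Delta=\omega-\omega_0$, and let the cells be passive near $\omega_0$, with two uniformly bounded frequency derivatives. Then
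\begin{equation}\label{expand}
\begin{gathered}
M_n=\Se(Z_n)+O(\Delta),\\
(M_n)_{21}=-iC_n\Delta+O(\Delta^2).
\end{gathered}
\end{equation}
The $C_n$ are real, because the open-circuit admittance $(M_n)_{21}/(M_n)_{11}$ has nonnegative real part for both signs of $\Delta$. We assume $\bar C=\av{C_n}>0$ and define
\begin{equation}
q=(-i\Delta\bar C\bar Z)^{1/2},\qquad \mu=\max(N^{-1},|\Delta|^{1/2}),
\end{equation}
with $\re q\ge0$. The relative fluctuations $\zeta_n=Z_n/\bar Z-1$ and $\chi_n=C_n/\bar C-1$ need not be small. They enter through
\begin{equation}\label{V}
\begin{gathered}
x_n^0=q\,\frac{\zeta_n+\chi_n\tanh(qn)\tanh(q(N-n))}{\tanh(qn)+\tanh(q(N-n))},\\
V=4\sum_{n=1}^N\av{(\re x_n^0)^2}.
\end{gathered}
\end{equation}
Formulas at $\Delta=0$ are understood as limits. We call the disorder \emph{nondegenerate} if $\av{(\re(\alpha\zeta_n)+\beta\chi_n)^2}>0$ for all complex $\alpha\ne0$ and real $\beta$. Following Refs.~\cite{bertolotti,sahoo}, we define the necklace order $m(\Delta)$ as the continuous advance of $\arg t$ from $\omega_0-\Delta$ to $\omega_0+\Delta$, divided by $\pi$.

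\begin{theorem}\label{t2}
Fix $\kappa>0$. For large $N$, uniformly in $N|\Delta|\le\kappa$, the following hold.

(i) Every configuration has $T\ge c\mu^2e^{-KN\mu}$, and $\av T\asymp|q/\sinh qN|^2$.

(ii) For $\Delta>0$, up to a random term of bounded mean modulus,
\begin{equation}\label{order}
m(\Delta)=\frac N\pi\big[\Delta\,\bar C\,(|\bar Z|+\re\bar Z)\big]^{1/2}.
\end{equation}

(iii) The conductance obeys
\begin{equation}\label{main}
\frac{2}{3g'}=e^V-1+O(N\mu^{9/4}).
\end{equation}
For nondegenerate disorder $V\asymp N\mu^2$, so the relative error is $O(\mu^{1/4})$. In that case $(\ln s+V/2)/\sqrt V$ converges in law to a standard normal variable as $N\to\infty$.
\end{theorem}

For nondegenerate disorder the picture is now complete. At the center, $g'\asymp N$ and $s$ is Gaussian. With increasing detuning the distribution becomes log-normal, and $g'$ falls to one where $V=\ln(5/3)$, at $|\Delta|\asymp1/N$. The necklace order across this miniband is $m\asymp\sqrt N$, with sample-to-sample variations of order one. High order is therefore typical rather than rare.

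The purely displaced comb (\ref{comb}) with $Y=-iC\Delta$ is degenerate, and its miniband is wider. For small $|\Delta|$ and all $N$, S2 gives
\begin{equation}\label{displ}
\var s\le e^{KN\Delta^2}-1.
\end{equation}
Thus $g'>1$ at least for $|\Delta|\le cN^{-1/2}$, and the necklace order across this range is $m\asymp N^{3/4}$.

To isolate the role of loss, we take a ladder of strongly detuned resonators, $M_n=\Se(Z_n(\omega))\Sh(Y)$, with
\begin{equation}\label{model}
Z_n(\omega)=\frac{\Gamma}{\eta-i(\Delta-\epsilon_n)},\qquad Y=-iC\Delta .
\end{equation}
Here $\Gamma>0$ is the coupling and $\eta\ge0$ is the loss rate. The detunings $\epsilon_n$ are independent and Lorentzian, centered at zero with half-width $W$. Let $\xi(x)=[2x/(C\Gamma|\Delta|)]^{1/2}$.

\begin{theorem}\label{t3}
Fix $W>0$ and $\eta\ge0$.

(i) Let $\Delta=0$. If $\eta>0$, every configuration transmits at least as much as the ordered chain $\epsilon_n\equiv0$. The conductance is
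\begin{equation}\label{center}
g'\sim\frac{\eta N}{3W}\quad(\eta>0),\qquad g'=\frac{8W}{3\Gamma N}\quad(\eta=0).
\end{equation}

(ii) Let $N\to\infty$ with $N^2|\Delta|\to\infty$ and $N|\Delta|\to0$. Then
\begin{equation}\label{lnT}
\av{\ln T}=-\frac{2N}{\xi(\eta+W)}+\ln|\Delta|+O(1),
\end{equation}
which also holds for the ordered lossy chain, $W=0<\eta$. If $\eta=0$, then $g'\to0$. If $\eta>0$, then $s$ is asymptotically Gaussian and
\begin{equation}\label{gwing}
g'\sim\frac{2\eta}{3W}\,\frac{\xi(\eta+W)^2}{N}\to\infty .
\end{equation}
\end{theorem}

In the range (ii) the lossless sample is an Anderson insulator: its localization length is $\xi(W)$, and $N/\xi(W)\to\infty$. Any fixed loss, however small compared with the disorder $W$, makes the statistics metallic. It also raises the typical transmission $e^{\av{\ln T}}$ by a diverging factor, because $\xi(\eta+W)>\xi(W)$. Likewise $\xi(\eta+W)>\xi(\eta)$, so the disordered lossy chain transmits more than the ordered one. By Eqs.~(\ref{order}) and (\ref{main}), the edges $\pm\Delta_*$ of the ATR and its necklace order are
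\begin{equation}
\Delta_*\sim\frac{2\eta(\eta+W)\ln\frac53}{WC\Gamma N},\qquad
m\sim\frac2\pi\Big(\frac{\eta N\ln\frac53}{W}\Big)^{1/2}.
\end{equation}

In conclusion, an anomalous transport regime can survive at arbitrary length, and for independent single-mode cells it does so exactly at Ohmic frequencies. There the conductance is unbounded, and so is the necklace order of the surrounding miniband. The theorems also fix the price: the transmission falls as $N^{-2}$, the miniband narrows with length, and the antiresonance must be lossless for the regime to persist indefinitely. A uniform residual shunt conductance $G$ leaves Eq.~(\ref{main}) valid for the ladder (\ref{model}), with $q^2=(G-iC\Delta)\bar Z$, as long as $NG$ is bounded. Our $g'$ refers to the ensemble of total transmissions, and our necklace order to the phase. We have not modeled the spatial profiles or the particular peak measured in Ref.~\cite{sahoo}. Equations~(\ref{main}) and (\ref{center}) could be tested by adding tuned shunts to such combs and varying their length.

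\appendix
\section*{Supplementary Information}

\subsection*{S1. Proof of Theorem~\ref{t1}}

We use four elementary facts. Let $\mathcal M$ be a product of passive cells.

First, $\mathcal M\mathbf e\propto(B,1)^{\mathsf T}$ and $\mathbf e^{\mathsf T}\mathcal M\propto(1,A)$, with $\re A,\re B>0$. The claim for $A$ holds because $\mathbf e^{\mathsf T}\mathcal M$ annihilates no vector with impedance in $\overline H$.

Second, in the traveling-wave basis the entries of $\mathcal M$ are $1/t$, $r/t$, $-r'/t$ and $(t^2-rr')/t$, where $r,r'$ are the reflection amplitudes. Since $|t|,|r|,|r'|\le1$, we have $T\asymp\|\mathcal M\|^{-2}$.

Third, conjugating all cells by the matched line $\left(\begin{smallmatrix}\cos\varphi&i\sin\varphi\\ i\sin\varphi&\cos\varphi\end{smallmatrix}\right)$ leaves $D$ unchanged. This shift of reference planes can move any point of $\partial H$ to $\infty$.

Fourth, if $\av{s^2}\le K$, the Paley--Zygmund and Markov inequalities give $\Pr(\frac12\le s\le8K)\ge1/(8K)$. Hence
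\begin{equation}\label{pz}
\sup_y\Pr(|\ln T-y|\le\ell)\to0\ \text{ for all }\ell\quad\Rightarrow\quad g'\to0 .
\end{equation}

\emph{Case (b).} In a basis that triangularizes $\mathcal C$, the diagonal entries of $M_1\cdots M_N$ have moduli $\lambda^{\pm N}$. The off-diagonal entry is at most $K\lambda^N$, by a geometric series. So $T\asymp\lambda^{-2N}$ and $\var s\le K$.

\emph{A dichotomy.} A \emph{word} is a product of elements of $\mathcal C$. Call it \emph{strict} if it maps $\overline H$ into the open half-plane $H$. Any word containing a strict word is strict. By the Schwarz lemma, a strict word has spectral radius $\rho>1$, an attracting fixed point in $H$, and a repelling one outside $\overline H$.

Suppose that no word is strict, and take a lossy $g\in\mathcal C$. Its image $g(\overline H)$ is a proper subdisk tangent to $\partial H$, so exactly one point $p\in\partial H$ has $g(p)\in\partial H$. As $g^2$ is not strict, $g(p)=p$. As $ghg$ is not strict, $h(p)=p$ for every $h\in\mathcal C$. So either a strict word exists, or all cells fix a point of $\partial H$. In case (a) every word has $\rho=1$, so the second alternative holds.

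\emph{A common fixed point on $\partial H$.} Move it to $\infty$. Passivity then gives, up to sign,
\[
M_n=\begin{pmatrix}w_n&b_n\\0&1/w_n\end{pmatrix},\qquad w_n>0,\quad\re b_n\ge0,
\]
and $\re b_n>0$ with positive probability. With $R_n=\sum_{j\le n}\ln w_j$,
\begin{equation}\label{dark}
D=2\cosh R_N+\sum_{n=1}^N b_n\,e^{R_{n-1}+R_n-R_N}.
\end{equation}

If $w_n\equiv1$, we are in case (a), and $D=2+\sum Z_n$ with $Z_n=b_n$. The bound $T\ge c/N^2$ and the almost sure limit follow. By Hoeffding's inequality, $|N^{-1}\sum Z_n-\bar Z|\le|\bar Z|/2$ except with exponentially small probability. On this event $N^2T$ is a Lipschitz function of $N^{-1}\sum Z_n$, and always $T\le1$. Hence $\var s\le K/N$.

If $w_n$ is a constant other than one, we are in case (b).

Suppose finally that $w_n$ is not constant. All terms of Eq.~(\ref{dark}) have nonnegative real part. With probability tending to one, the cells with $\re b_n\ge c$ leave no gap longer than $K\ln N$. Therefore
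\[
\ln|D|=\max_{0\le n\le N}(2R_n-R_N)+O(\ln N).
\]
If $\av{\ln w_n}\ne0$, the maximum differs from $|R_N|$ by a term bounded in probability, and it has Gaussian fluctuations of size $\sqrt N$. If $\av{\ln w_n}=0$, Donsker's theorem shows that the maximum divided by $\sqrt N$ tends in law to a positive multiple of $2\max_{[0,1]}\mathsf B-\mathsf B_1$, with $\mathsf B$ a Brownian motion. This variable is distributed as the length of a three-dimensional standard Gaussian vector~\cite{pitman}. Neither limit has atoms, so $g'\to0$ by Eq.~(\ref{pz}).

\emph{Strict words with equal growth rates.} Suppose strict words exist and any two of equal length have equal spectral radius. We show that (b) holds. This is a rigidity statement of the type studied in Ref.~\cite{protasov}.

Taking powers shows that $\rho(g)=\lambda^{|g|}$ for all strict words, where $|g|$ is the length and $\lambda>1$. Let $g,h$ be strict, with dominant eigenvalues $a,b$ and spectral projectors $\Pi_g^\pm,\Pi_h^\pm$, where $+$ marks the dominant one. Put $\alpha=\tr\Pi_g^+\Pi_h^+$ and $\beta=\tr\Pi_g^+\Pi_h^-$. Since $\rho(g^nh^j)=|a|^n|b|^j$, letting $n\to\infty$ in $\tr(g^nh^j)/(a^nb^j)$ gives
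\[
|\alpha+\beta\sigma^j|=1\quad(j\ge1),\qquad \sigma=b^{-2}.
\]
Letting $j\to\infty$ gives $|\alpha|=1$, and then
\[
\alpha^*\beta\,\sigma^j+\alpha\beta^*\sigma^{*j}+|\beta|^2|\sigma|^{2j}=0\qquad(j\ge1).
\]
The number $|\sigma|^2$ differs from $\sigma$ and $\sigma^*$, and distinct geometric sequences are linearly independent. So $\beta=0$. This says that $g$ and $h$ share their dominant eigenvector or their subdominant one.

If two strict words have different dominant eigenvectors, every strict word differs in that respect from at least one of them, and so shares their subdominant eigenvector. Thus all strict words share one eigenvector of the same type. For a cell $h$ and a strict word $g$, both $g$ and $gh$ are strict. Hence $h=g^{-1}(gh)$ has this eigenvector, with an eigenvalue of modulus $\lambda^{\pm1}$ and a sign independent of $h$. This is case (b).

\emph{Strict words with unequal growth rates.} It remains to treat strict words $P,Q$ of equal length with $\rho(P)>\rho(Q)$. Take unit vectors $\mathbf a\propto(1,A)$ and $\mathbf b\propto(B,1)^{\mathsf T}$ with $A,B\in\overline H$. If $p_\pm$ are the attracting and repelling fixed points of $P$, then $\mathbf a\,\Pi_P^+\mathbf b\propto(A+p_+)(B-p_-)$. This never vanishes, including at $\infty$. By compactness, $|\mathbf aP^k\mathbf b|\asymp\rho(P)^k$ uniformly for large $k$, and likewise for $Q$.

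Fix such a $k$ large enough, and let $\ell=k|P|$. By continuity there are two sets $U_P,U_Q$ of blocks of $\ell$ cells, each of probability at least $p_0>0$, with the following property. Replacing a block from $U_P$ by one from $U_Q$ multiplies $T$ by at least 4, whatever the other cells are.

Let $F$ be any positive function of one block with this property. Then $F\ge2\av F$ on $U_Q$, or $F\le\av F/2$ on $U_P$. So $\av{F^2}\ge(1+p_0/4)\av F^2$. The property survives averaging over other blocks. Averaging over the blocks one at a time therefore gives
\[
\av{T^2}\ge(1+p_0/4)^{\lfloor N/\ell\rfloor}\av T^2 .
\]
Hence $g'\le Ke^{-cN}$ (for all $N$ beyond the first block). Cells with no common eigenvector necessarily fall under this last alternative. The theorem is proved.

\subsection*{S2. Proof of Theorem~\ref{t2} and Eq.~(\ref{displ})}

Constants may now depend on $\kappa$. Put $\bar M=\av{M_n}$, $\delta M_n=M_n-\bar M$, $\bar D=\mathbf e^{\mathsf T}\bar M^N\mathbf e=\av D$ and $\Phi=D/\bar D$. The plan is to bound all moments of $\Phi$ and then to approximate $\Phi$ by a product of independent factors. Steps 1 and 2 hold for small $|\Delta|$ and all $N$.

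\emph{Step 1: the averaged chain.} Since $\re\bar Z>0$, we have $\re q\ge c|q|$. The eigenvalues of $\bar M$ are $\lambda_\pm=\lambda_0e^{\pm p}$, where Eq.~(\ref{expand}) gives $\lambda_0=1+O(\Delta)$ and $p=q(1+O(\Delta))$. With the traceless matrix $\mathcal N=\bar M/\lambda_0-\cosh p$,
\begin{equation}\label{power}
\bar M^k=\lambda_0^k\cosh(kp)\Big[1+\frac{\tanh kp}{\sinh p}\,\mathcal N\Big].
\end{equation}
Here $\mathcal N_{12}=\bar Z+O(\Delta)$, and the other entries are $O(\Delta)$. Define $\tau_k=\tanh(kq)/q$ and $B_k=1+\bar Z\tau_k$. Then $|\tau_k|\asymp\min(k,1/|q|)$, and $\tanh(kp)/\sinh p=\tau_k(1+O(\Delta))$ uniformly in $k$. Consequently
\begin{equation}\label{vec}
\begin{aligned}
\bar M^k\mathbf e&=\lambda_0^k\cosh(kp)\,\big(B_k+O(q),\,1+O(q)\big)^{\mathsf T},\\
\mathbf e^{\mathsf T}\bar M^k&=\lambda_0^k\cosh(kp)\,\big(1+O(q),\,B_k+O(q)\big).
\end{aligned}
\end{equation}

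The functions $I=\cosh qx$ and $U=\bar Z\sinh(qx)/q$ satisfy $U'=\bar ZI$ and $I'=\bar YU$, with $\bar Y=-i\bar C\Delta$. Integrating the derivative of $\re(UI^*)$ gives
\[
\re(\bar Z\tau_k)\ge\re\bar Z\int_0^k\frac{|\cosh qx|^2}{|\cosh qk|^2}\,dx\ge c\min(k,1/|q|).
\]
So all $\bar Z\tau_k$ and $B_k$ lie in a fixed sector $|\arg|\le\pi/2-c$. In particular,
\begin{equation}\label{sector}
|A+B_k+Z|\asymp|A|+|B_k|
\end{equation}
whenever $\re A\ge0$, $\re Z\ge0$ and $|Z|\le K$. Finally,
\begin{equation}\label{Dbar}
\bar D=\lambda_0^N\cosh(Np)\,\big(1+B_N+O(q)\big).
\end{equation}

\emph{Step 2: moments and phase.} Let $D_n=\mathbf e^{\mathsf T}M_1\cdots M_n\bar M^{N-n}\mathbf e$ and $1+y_n=D_n/D_{n-1}$, so that $\Phi=\prod(1+y_n)$. Given the earlier cells, $y_n$ has mean zero. Write $\mathbf e^{\mathsf T}M_1\cdots M_{n-1}\propto(1,A)$, where $\re A>0$, and put $k=N-n$. Since $|\Delta B_k|\le K|q|$, Eqs.~(\ref{expand}), (\ref{vec}) and (\ref{sector}) give
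\begin{equation}\label{ratio}
1+y_n=\frac{A+B_k+Z_n}{A+B_k+\bar Z}\,\big(1+O(q)\big).
\end{equation}
Hence $|1+y_n|\asymp1$ and $|y_n|\le K((k+1)^{-1}+|q|)$. For each real $r$ we then have $|1+y_n|^r\le1+r\re y_n+K_r|y_n|^2$. Successive conditioning gives
\begin{equation}\label{mom}
\av{|\Phi|^r}\le\exp\Big(K_r\sum_n\sup|y_n|^2\Big)\le e^{K_r(1+N|\Delta|)} .
\end{equation}
For $N|\Delta|\le\kappa$, the cases $r=\pm2$ show that $\av T\asymp|\bar D|^{-2}$. By Eq.~(\ref{Dbar}) this is $\asymp|q/\sinh qN|^2$.

The numerator and denominator in Eq.~(\ref{ratio}) have real parts at least one and a bounded difference. Their ratio thus stays away from the negative axis, and the principal logarithm of $1+y_n$ is continuous in $\Delta$. It equals $y_n+O(|y_n|^2)$. The $y_n$ are martingale differences, so the continuous branch of $\arg\Phi$ has bounded mean modulus whenever $\sum\sup|y_n|^2$ is bounded.

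By Eq.~(\ref{Dbar}), the continuous argument of $\bar D$ is $N\im q+O(1+N|\Delta|)$. With $\theta=\arg\bar Z$ and $\Delta>0$,
\[
\im q(-\Delta)-\im q(\Delta)=\sqrt2\,|q|\cos(\theta/2).
\]
This proves (ii).

For the comb (\ref{comb}), $\delta M_n=O(\Delta)$ and $(\delta M_n)_{21}=0$. Equation~(\ref{sector}) then gives $|y_n|\le K|\Delta|$. The first inequality in Eq.~(\ref{mom}), with $r=-4$ and $r=2$, together with $\av{|\Phi|^{-2}}\ge1/\av{|\Phi|^2}$, yields Eq.~(\ref{displ}). The phase estimate yields $m\asymp N^{3/4}$ at $\Delta=cN^{-1/2}$.

\emph{Step 3: factorization.} From now on $N|\Delta|\le\kappa$. Put $\nu=N\mu^2$, so that $\mu\le\nu\le K$. Conjugate all matrices by $\operatorname{diag}(\mu,1)$. In this basis $\|M_n-1\|\le K\mu$, and the end vectors are $\mu^{-1}(1,\mu)$ and $(\mu,1)^{\mathsf T}$. So $|D|\le K\mu^{-1}e^{KN\mu}$, which completes (i). Equations~(\ref{power}) and (\ref{Dbar}) also give $\|\bar M^k\|\le K|\lambda_+|^k$ for $k\le N$, and $|\bar D|\asymp|\lambda_+|^N/\mu$.

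Expand $\Phi=\sum_JX_J$ over subsets $J$ of cells. The term $X_J$ has $\delta M_n$ at the sites in $J$ and $\bar M$ elsewhere. The bounds above give $|X_J|\le(K\mu)^{|J|}$. Set $x_n=X_{\{n\}}$ and
\[
\Phi_0=\prod_{n=1}^N(1+x_n).
\]
The $x_n$ are independent, centered and $O(\mu)$. Hence $\Phi_0$ has bounded moments of every positive and negative order.

A set $J$ of size $j$ leaves $j+1$ gaps of lengths $\ell_0,\dots,\ell_j$, counting the two end gaps. We claim that
\begin{equation}\label{gap}
\Big|X_J-\prod_{n\in J}x_n\Big|\le(K\mu)^j\sum_{i=0}^je^{-c\mu\ell_i}.
\end{equation}
If $N|q|\le1$, then $\mu N\asymp1$ and the claim follows from the bound on $X_J$. Otherwise $|q|\asymp\mu$, and
\[
\bar M^k=\lambda_+^k\big(\Pi_++O(e^{-c\mu k})\big).
\]
Here $\Pi_+=(1+\mathcal N/\sinh p)/2$ is a bounded projector of rank one, and its matrix element between the end vectors has modulus $\asymp1/\mu$. Replacing every $\bar M^k$ by $\lambda_+^k\Pi_+$ turns both $X_J$ and $\prod_{n\in J}x_n$ into $\prod_{n\in J}\tr(\Pi_+\delta M_n)/\lambda_+$. The errors of these replacements sum to at most the right side of Eq.~(\ref{gap}).

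The differences in Eq.~(\ref{gap}) vanish for $j\le1$. They are mutually orthogonal, because each is linear in the centered matrices $\delta M_n$ with $n\in J$. In the sum over $J$, a factor $e^{-2c\mu\ell_i}$ confines one site, whose sum contributes $K/\mu$. The other sites contribute at most $N^{j-1}/(j-1)!$. Therefore
\begin{equation}\label{L2}
\av{|\Phi-\Phi_0|^2}\le\sum_{j\ge2}\frac{(K\mu)^{2j}(j+1)^2N^{j-1}}{\mu\,(j-1)!}\le K\mu\nu .
\end{equation}

Let $F=|\Phi|^{-2}$, which is proportional to $T$, and let $F_0=|\Phi_0|^{-2}$. Then
\[
|F-F_0|\le|\Phi-\Phi_0|^{3/4}\,\frac{(|\Phi|+|\Phi_0|)^{5/4}}{|\Phi|^2|\Phi_0|^2}.
\]
H\"older's inequality, the moment bounds and $\nu\ge\mu$ give
\begin{equation}\label{FF}
\av{|F-F_0|^2}^{1/2}\le K(\mu\nu)^{3/8}\le K\mu^{1/4}\nu^{1/2}.
\end{equation}

\emph{Step 4: the independent factors.} Insert Eq.~(\ref{vec}) in the definition of $x_n$. After canceling common factors,
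\[
x_n=\frac{\bar Z\zeta_n-i\Delta\bar C\chi_nB_{n-1}B_{N-n}+O(\mu)}{\bar Z(\tau_n+\tau_{N-n})+O(1)} .
\]
The sector property gives $|\tau_n+\tau_{N-n}|\asymp1/\mu$. Hence $x_n=x_n^0+O(\mu^2)$.

The variables $l_n=-2\ln|1+x_n|$ are independent and equal $-2\re x_n+O(\mu^2)$. Expanding their cumulant generating functions gives
\begin{align*}
\sum_n\var l_n&=V+O(\mu\nu),\\
\ln\av{F_0}&=\sum_n\av{l_n}+V/2+O(\mu\nu),\\
\ln\big(\av{F_0^2}/\av{F_0}^2\big)&=V+O(\mu\nu).
\end{align*}
Since $V\le K\nu$ and $\av{F_0}\asymp1$, Eq.~(\ref{FF}) now gives $\var s=e^V-1+O(\mu^{1/4}\nu)$. This is Eq.~(\ref{main}).

Nondegeneracy implies $\av{(\re(\alpha\zeta_n)+\beta\chi_n)^2}\ge c|\alpha|^2$. The coefficient of $\zeta_n$ in $x_n^0$ has modulus $\asymp\mu$, so $V\asymp\nu$. As $|l_n|\le K\mu=o(\sqrt V)$, Lyapunov's central limit theorem applies to $\ln F_0=\sum l_n$. By Eq.~(\ref{FF}) and the moment bounds, $\ln F-\ln F_0$ is $o(\sqrt V)$ in probability, and $\ln\av F-\ln\av{F_0}=o(\sqrt V)$. This proves (iii).

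The proofs of (i) and (iii) use the mean shunt admittance $\bar Y$ only through its size and the inequality $\re\bar Y\ge0$. For the ladder (\ref{model}) they therefore apply unchanged to $Y=G-iC\Delta$ with $G\ge0$, after replacing $|\Delta|$ by $|Y|$.

\subsection*{S3. Proof of Theorem~\ref{t3}}

\emph{Mean logarithms.} We use Lloyd's method of Lorentzian averaging~\cite{lloyd}. For $\im\epsilon'\ge0$, one has $\av{\ln|\epsilon_n-\epsilon'|}=\ln|{-iW}-\epsilon'|$. Let $f$ be affine in $Z_n$, with no zero in $\re Z_n\ge0$. As a function of $\epsilon_n$, its zero and pole lie in the closed upper half-plane. So averaging $\ln|f|$ amounts to replacing $Z_n$ by
\[
\hat Z=\frac{\Gamma}{\eta+W-i\Delta}.
\]
This holds for $\eta=0$ as well. Passivity lets us apply it to $D$ one cell at a time. Thus $\av{\ln T}$ equals $\ln T$ of the ordered chain with impedance $\hat Z$. Equation~(\ref{Dbar}), with $\bar Z=\Gamma/(\eta+W)$ and $\re q=1/\xi(\eta+W)$, gives Eq.~(\ref{lnT}).

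\emph{With loss.} For $\eta>0$ the cells satisfy the hypotheses of Theorem~\ref{t2}, with $\chi_n=0$. At $\Delta=0$, contour integration gives $\av{Z_n}=\Gamma/(\eta+W)$ and $\av{Z_n^2}=\bar Z^2$. Also $|Z_n|^2=(\Gamma/\eta)\re Z_n$. Hence
\[
\av{\zeta_n^2}=0,\qquad\av{|\zeta_n|^2}=W/\eta .
\]
The disorder is nondegenerate, and
\[
V=\frac{2W}{\eta}\sum_{n=1}^N|\tau_n+\tau_{N-n}|^{-2}.
\]
At $\Delta=0$ this is $2W/(\eta N)$. For $N|q|\to\infty$ it is asymptotic to
\[
\frac{WN|q|^2}{2\eta}=\frac{WN}{\eta\,\xi(\eta+W)^2}.
\]
Theorem~\ref{t2} now gives the lossy part of Eq.~(\ref{center}), Eq.~(\ref{gwing}), the Gaussian limit and $\Delta_*$. At $\Delta=0$ we also have $|D|=|2+\sum Z_n|\le2+N\Gamma/\eta$, which is the value for the ordered chain.

\emph{Without loss, at the center.} Here $T=1/(1+x^2)$, where $x$ is Lorentzian with half-width $b=N\Gamma/(2W)$. Then $\av T=1/(1+b)$ and $\av{T^2}=(2+b)/[2(1+b)^2]$. So $\var s=b/2$, which completes Eq.~(\ref{center}).

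\emph{Without loss, off center.} As a function of $Z_n$, the transmission is proportional to $|v_n+Z_n|^{-2}$. Here $v_n$ is the sum of the impedances seen to the left and right of resonator $n$, and $\re v_n>0$.

For $L\ge0$, $v_n+L$ is the value of $D/(\partial D/\partial Z_n)$ at $Z_n=L$. Lloyd's identity applies to both the numerator and the denominator. So $\av{\ln|v_n+L|}=\ln|\hat v_n+L|$, where $\hat v_n$ refers to the ordered chain. By Step 1 of S2, $|\hat v_n|\asymp1/\mu$. For $L>0$ we obtain
\[
\av{\ln|1+v_n/L|}\le\frac{|\hat v_n|}{L},\qquad
\av{\ln|1+L/v_n|}\le\frac{L}{|\hat v_n|}.
\]
Now $\ln|1+y|\ge\frac12\ln(1+|y|^2)$ for $\re y\ge0$. Markov's inequality therefore gives, for every $\varepsilon>0$, a constant $\Lambda$ such that $1/\Lambda\le\mu|v_n|\le\Lambda$ with probability at least $1-\varepsilon$.

Fix $R\ge2\Lambda$, and call resonator $n$ a \emph{mirror} if $R\le\mu|Z_n|\le2R$. This has probability $p_R\asymp\mu/R$. Since $N\mu\to\infty$, we have $Np_R\to\infty$. Choose $n$ uniformly and redraw $Z_n$ conditioned to be a mirror. The new law has density $(\text{number of mirrors})/(Np_R)$ with respect to the old one. The two laws thus differ in total variation by at most $(Np_R)^{-1/2}\to0$.

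On the other hand, the old impedance obeys $\mu|Z_n|\le1/(2\Lambda)$ with probability tending to one. So, with probability at least $1-2\varepsilon$ for large $N$, the redraw lowers $\ln T$ by $2\ln R+O_\Lambda(1)$.

Suppose $\ln T$ lies in an interval of fixed length with probability $p_1$. Shift this interval by $-2\ln R$ and enlarge it by $O_\Lambda(1)$. Under the original law the new interval has probability at least $p_1-2\varepsilon-o(1)$. Taking $j$ widely separated values of $R$ makes these intervals disjoint, so $p_1\le1/j+2\varepsilon+o(1)$. Since $j$ and $\varepsilon$ are arbitrary, Eq.~(\ref{pz}) gives $g'\to0$. The theorem is proved.

\end{document}
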